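\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}
\title[Finite-energy solutions of the lattice potential KdV equation]{Inverse Scattering and Soliton Resolution for Finite-Energy Solutions of the Lattice Potential KdV Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The initial value problem for the lattice potential Korteweg-de Vries equation was solved by Butler and Joshi for potentials that satisfy a positivity condition and have a finite first moment. We replace the moment condition by square summability, which amounts to finiteness of a conserved energy. We give a necessary and sufficient condition for a global solution to exist with the same positivity and boundary behaviour, and recover that solution from initial spectral data by a finite linear system. We then prove soliton resolution for every such solution. For large discrete time the potential separates into one soliton for each of its possibly infinitely many eigenvalues, and a remainder that tends to zero in $\ell^\alpha$ for every $\alpha>2$. The limit of the $\ell^2$ norm of the remainder and the limiting distribution of energy over velocities are found explicitly.
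\end{abstract}
\maketitle

\section{Introduction}

The lattice potential KdV equation (LKdV)
\begin{equation}\label{eq:kdv}
(x_{m+1,n+1}-x_{m,n})(x_{m+1,n}-x_{m,n+1})=p^2-q^2
\end{equation}
is one of the basic integrable partial difference equations \cite{nc}. We take $x$ to be real and $p,q$ to be distinct and positive. We regard $m$ as space and $n$ as time, and call
\[
u_{m,n}=x_{m+1,n}-x_{m-1,n}-2p
\]
the potential. Butler and Joshi \cite{bj} constructed an inverse scattering transform for initial rows with $\sum_m(1+|m|)|u_{m,0}|<\infty$ and $2p+u_{m,0}>0$. Here we assume only that
\begin{equation}\label{eq:IC}
\sum_{m=-\infty}^{+\infty}u_{m,0}^2<\infty,\qquad 2p+u_{m,0}>0 .
\end{equation}
Such a potential need not be summable, need not have Jost solutions in the usual sense, and may have infinitely many eigenvalues. We solve the initial value problem in this class and determine the behaviour of the solution as $n\to\pm\infty$.

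\subsection{Background}
The spectral problem for \eqref{eq:kdv} was studied by Boiti et al.\ \cite{bpps} and by Levi and Petrera \cite{lp}. The transform of \cite{bj} rests on a discrete Gel'fand-Levitan equation, and presupposes a solution with the right behaviour at both ends of every row. Butler \cite{b} extended it to staircases and to other lattice equations, keeping the first moment condition for \eqref{eq:kdv}. For the related discrete KdV equation of Hirota, Croydon, Sasada and Tsujimoto \cite{cst} proved existence and uniqueness for positive data without decay. For the continuous KdV equation, Kotani \cite{ko} constructed the flow from the two Weyl functions, and Rybkin \cite{ry} has very recently obtained an inverse scattering transform for all $L^2$ data.

Resolution into solitons and radiation is classical for well-localised data, both for the KdV equation \cite{es} and for the Toda lattice \cite{kt}. The recent treatment of the Toda lattice by Lin, Yan and Zhang \cite{lyz} assumes a finite third moment. Without weights, results are available near a soliton \cite{mi} and for integrable reflectionless data \cite{ec}. Soliton resolution has also been established lately for the Benjamin-Ono and Calogero-Moser derivative NLS equations, including slowly decaying data \cite{ggm,gg,pt,tz}. Those equations have explicit solution formulae on the Hardy space. To our knowledge soliton resolution has not been proved for \eqref{eq:kdv} under any decay assumption, nor for general square-summable data for a KdV or Toda type equation.

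Several of our tools are borrowed. The use of trace formulae for square-summable potentials is due to Deift and Killip \cite{dk}, and Section \ref{sec:D} adapts the regularised determinants and step-by-step sum rules of Killip and Simon \cite{ks}. Cutting the potential into two fragments is standard, and is central in \cite{ry}. Solitons are characterised through the trace formula in \cite{kv}. Dividing the spectrum according to the sign of the derivative of the phase goes back to the steepest descent method \cite{dz}, and limit points of Toda and KdV flows are discussed by Remling \cite{re}. The new step is to combine weak limits of the jump relation at a moving cut with conservation of energy. This needs no smoothness of the reflection coefficient.

\subsection{Outline of Results}
Section \ref{sec:lax} gives the Lax pair and a conserved energy that is finite exactly when \eqref{eq:IC} holds. In Sections \ref{sec:direct} and \ref{sec:D} we carry out the direct scattering procedure. It yields eigenvalues $p>k_1>k_2>\dots>0$, whose number $N$ may be infinite, and a function $b(t)$ for which $|b|^2/(1+|b|^2)$ is the reflection probability.

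In Section \ref{sec:n} we show that a global solution with $2p+u>0$ and the natural boundary behaviour exists if and only if $k_1<q$, and that it is unique (Theorem \ref{thm:exist}). The condition is automatic when $q>p$. In Section \ref{sec:inverse} the value $x_{m,n}$ is recovered from a linear system of size $|m|+|n|$ (Theorem \ref{thm:inverse}). Section \ref{sec:1sol} characterises the one-soliton potentials $U_k$ by their energy.

The main results are in Section \ref{sec:large}. Theorem \ref{thm:energy} gives the limiting distribution of energy along the rays $m/n=\mathrm{const}$. Theorem \ref{thm:main} states that
\[
u_{m,n}=\sum_{j\le J(n)}U_{k_j}\bigl(m-\xi_j(n)\bigr)+r_{m,n},\qquad \xi_j(n)=v_jn+O(|n|^{1/2}),
\]
where the velocities $v_j$ are explicit and distinct and, as $n\to\pm\infty$,
\[
J(n)\to N,\qquad \sup_m|r_{m,n}|\to0,\qquad \sum_m r_{m,n}^2\to\frac{8p}{\pi}\int_0^\infty\frac{t^2\log(1+|b(t)|^2)}{p^2+t^2}\,dt .
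\]
No smallness or genericity is assumed.

\section{Lax Pair and Conservation of Energy}\label{sec:lax}

We often suppress $n$, and denote the shift $n\mapsto n+1$ by a hat. Put
\[
V_m=2p+u_m,\qquad w_m=x_{m+1}-\hat x_m,\qquad s_m=\hat x_{m+1}-x_m .
\]
For a solution of \eqref{eq:kdv},
\begin{equation}\label{eq:sw}
s_mw_m=p^2-q^2,\qquad V_m=w_m+s_{m-1},\qquad \hat V_m=s_m+w_{m-1}=\frac{V_ms_m}{s_{m-1}} .
\end{equation}
The Lax pair of \cite{bj} can be written as
\begin{align}
g_{m+1}+(p^2+z^2)g_{m-1}&=V_mg_m,\label{eq:g}\\
\hat g_m&=g_{m+1}-w_mg_m .\label{eq:gn}
\end{align}
These equations give $\hat g_{m+1}=s_mg_{m+1}-(p^2+z^2)g_m$, and \eqref{eq:sw} then shows that $\hat g$ solves \eqref{eq:g} with $\hat V$ in place of $V$. The Wronskian of two solutions,
\[
W(f,g)=(p^2+z^2)^{-m}(f_mg_{m+1}-f_{m+1}g_m),
\]
is independent of $m$ and satisfies $W(\hat f,\hat g)=(q^2+z^2)W(f,g)$.

\begin{definition}
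A solution of \eqref{eq:kdv} on $\Z^2$ is \emph{regular} if $V_{m,n}>0$ everywhere and, for each $n$, $w_{m,n}\to p-q$ as $m\to\pm\infty$.
\end{definition}

The second condition holds whenever $x_{m,n}-pm-qn$ tends to a constant at each end, as it does for solitons.

\begin{definition}
Let $X=\{u\in\ell^2(\Z;\R):2p+u_m>0\text{ for all }m\}$. The \emph{energy} of $u\in X$ is
\[
E[u]=\sum_m\cE(u_m),\qquad \cE(u)=\frac u{2p}-\log\Bigl(1+\frac u{2p}\Bigr)\ge0 .
\]
\end{definition}

A sequence with $V>0$ has finite energy exactly when it lies in $X$. A bound on $E[u]$ gives bounds on $\|u\|_2$, $V_m$ and $1/V_m$. If all $s_m$ are positive then \eqref{eq:sw} gives the conservation law
\begin{equation}\label{eq:cons}
\begin{gathered}
\cE(\hat u_m)-\cE(u_m)=\Phi(s_m)-\Phi(s_{m-1}),\\
\Phi(s)=\frac1{2p}\Bigl(s-\frac{p^2-q^2}{s}-2q\Bigr)-\log\frac s{p+q}.
\end{gathered}
\end{equation}
Note that $\Phi(p+q)=\Phi'(p+q)=0$ and $\Phi''(p+q)=q/(p(p+q)^2)>0$.

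\section{The Direct Scattering Problem}\label{sec:direct}

In this section and the next $n$ is fixed. For $\Im z>0$ we write
\[
\omega^2=\frac{p+iz}{p-iz},\qquad \eta^2=p^2+z^2,\qquad \theta_m=\frac{u_m}{2iz},
\]
so that $|\omega|<1$. The \emph{fragments} of $u$ at $m$ are $u^+=u\one_{(m,\infty)}$ and $u^-=u\one_{(-\infty,m]}$.

\subsection{Jost Solutions}
First let $u$ have finite support. Let $(p+iz)^m\Upsilon^0_m$ and $(p-iz)^m\chi^0_m$ be the solutions of \eqref{eq:g} with $\Upsilon^0_m=1$ near $+\infty$ and $\chi^0_m=1$ near $-\infty$. Their Wronskian, with the second solution taken first, is $2iza(z)$, and by \cite[Sections 4 and 5]{bj}
\begin{equation}\label{eq:sum}
\Upsilon^0_m=1-\sum_{j>m}(1-\omega^{2(j-m)})\theta_j\Upsilon^0_j,\qquad a=1-\sum_j\theta_j\Upsilon^0_j .
\end{equation}
We remove the factors that diverge for non-summable $u$ by setting
\[
D=a\,e^{\sum_j\theta_j},\qquad \Upsilon_m=\Upsilon^0_m\,e^{\sum_{j>m}\theta_j},\qquad \chi_m=\chi^0_m\,e^{\sum_{j\le m}\theta_j}.
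\]
Dependence on the potential is shown in square brackets. Put $D^\pm_m=D[u^\pm]$ and $B_m=\Upsilon_m-D_m^+$. Then $\Upsilon_m$ depends only on $u^+$ and $\chi_m$ only on $u^-$. By \eqref{eq:sum},
\begin{equation}\label{eq:rec}
D^+_{m-1}=e^{\theta_m}(D^+_m-\theta_m\Upsilon_m),\qquad B_{m-1}=\omega^2e^{\theta_m}(B_m+\theta_m\Upsilon_m).
\end{equation}
Giving $u_m$ an arbitrary value $\tau$ in the first of these, we get
\begin{equation}\label{eq:site}
D[u^++\tau\delta_m]=e^{\tau/2iz}\Bigl(D^+_m-\frac{\tau}{2iz}\Upsilon_m\Bigr).
\end{equation}
For any real sequence with $\sigma_m-\sigma_{m-1}=u_m$, the functions
\begin{equation}\label{eq:jost}
\psi_m=(p+iz)^me^{\sigma_m/2iz}\Upsilon_m,\qquad \varphi_m=(p-iz)^me^{-\sigma_m/2iz}\chi_m
\end{equation}
solve \eqref{eq:g} and satisfy $W(\varphi,\psi)=2izD$, that is,
\begin{equation}\label{eq:W}
(p+iz)e^{\theta_{m+1}}\chi_m\Upsilon_{m+1}-(p-iz)e^{-\theta_{m+1}}\chi_{m+1}\Upsilon_m=2izD .
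\end{equation}
Reflecting $u$ about the site $m$ preserves $D$, exchanges $\Upsilon_m$ with $e^{-\theta_m}\chi_m$, and exchanges $D^+_m$ with $D^-_{m-1}$. Statements about $\chi$ will be deduced from those about $\Upsilon$ in this way.

\begin{proposition}\label{prop:jost}
{\rm(i)} The functions $D,\Upsilon_m,\chi_m$ extend continuously to all real $u\in\ell^2$, as analytic functions in $\Im z>0$ with the topology of locally uniform convergence. On compact sets they are bounded in terms of $\|u\|_2$ alone, and \eqref{eq:rec}--\eqref{eq:W} remain valid.

{\rm(ii)} Let $u^{(n)}$ be bounded in $\ell^2$, and suppose that $u^{(n)}_{m(n)+l}\to0$ for every fixed $l$. Then, for these potentials and $m=m(n)$,
\[
\Upsilon_m-D_m^+\to0,\qquad \chi_m-D_m^-\to0,\qquad \chi_m\Upsilon_m-D\to0
\]
locally uniformly in $\Im z>0$.
\end{proposition}

\begin{proof}
Iterating \eqref{eq:sum} gives
\[
a=\sum_{r\ge0}\ \sum_{j_1<\dots<j_r}(-\theta_{j_1})\cdots(-\theta_{j_r})\prod_{l=1}^{r-1}\bigl(1-\omega^{2(j_{l+1}-j_l)}\bigr).
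\]
The last product is the determinant of $(\omega^{|j_l-j_{l'}|})_{l,l'}$. Hence $a=\det(1+K)$ with $K_{mj}=-\theta_m\omega^{|m-j|}$, and $D=\det_2(1+K)$. The map $u\mapsto K$ is linear, and the Hilbert-Schmidt norm is given by
\begin{equation}\label{eq:HS}
\|K\|_2^2=\frac{\|u\|_2^2}{4|z|^2}\,\frac{1+|\omega|^2}{1-|\omega|^2}.
\end{equation}
Since $\det_2(1+K)$ is bounded and Lipschitz on Hilbert-Schmidt balls \cite[Theorem 9.2]{si}, (i) holds for $D$. It follows for $\Upsilon_m$ from \eqref{eq:site} with $\tau=1$, and for $\chi_m$ by reflection.

For (ii), iterate the second equation of \eqref{eq:rec} $L$ times. This gives $\limsup|B_{m(n)}|\le C|\omega|^{2L}$ for every $L$, so $B_{m(n)}\to0$. The same holds at $m(n)+1$, and so $\Upsilon_{m+1}-\Upsilon_m\to0$ by \eqref{eq:rec}. Reflection gives the corresponding statements for $\chi$, and \eqref{eq:W} gives the last one.
\end{proof}

In particular $\Upsilon_m\to1$ as $m\to+\infty$ and $\Upsilon_m\to D$ as $m\to-\infty$, with the limits interchanged for $\chi_m$. Since $\sigma_m=O(|m|^{1/2})$, for $z\ne ip$ the sequences $\nu_m=\eta^{-m}\psi_m$ and $\tilde\nu_m=\eta^{-m}\varphi_m$ decay exponentially at $+\infty$ and $-\infty$ respectively. Both solve
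\begin{equation}\label{eq:nu}
\eta(\nu_{m+1}+\nu_{m-1})=V_m\nu_m .
\end{equation}

\subsection{Spectral Data}
From now on $u\in X$. Let $Q$ be the open first quadrant. For a compact interval $I\subset(0,\infty)$ put $R_I=I+i(0,1]$.

\begin{lemma}\label{lem:h}
Let $z\in Q$ or $z\in i(p,\infty)$, and take $\Im\eta>0$. Then $\chi_m\Upsilon_m\neq0$, and
\[
h_m:=\frac{2izD}{\eta\,\chi_m\Upsilon_m}
\]
has positive imaginary part. If $E[u]\le E_0$ then $C^{-1}\Im z\le|h_m|\le C/\Im z$ on $R_I$, with $C=C(I,E_0)$.
\end{lemma}

\begin{proof}
Put $c=-\Im\eta^{-1}>0$. Multiply \eqref{eq:nu} by $\bar\nu_m/\eta$, take imaginary parts and sum. This gives
\begin{equation}\label{eq:green}
\Im(\nu_{m+1}\bar\nu_m)=c\sum_{j>m}V_j|\nu_j|^2,\qquad \Im(\tilde\nu_{m+1}\overline{\tilde\nu_m})=-c\sum_{j\le m}V_j|\tilde\nu_j|^2 .
\end{equation}
Thus neither solution vanishes, and $h_m=\nu_{m+1}/\nu_m-\tilde\nu_{m+1}/\tilde\nu_m$ has $\Im h_m\ge cV_m$. Also $|\nu_{m+1}/\nu_m|\le(cV_{m+1})^{-1}$ and $|\tilde\nu_{m-1}/\tilde\nu_m|\le(cV_{m-1})^{-1}$, while $\tilde\nu_{m+1}/\tilde\nu_m=V_m/\eta-\tilde\nu_{m-1}/\tilde\nu_m$. Finally $c\ge C^{-1}\Im z$ on $R_I$.
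\end{proof}

\begin{theorem}\label{thm:zeros}
We have $D(ip)=e^{-E[u]}$. The zeroes of $D$ in $\Im z>0$ are simple and have the form $ik_j$ with $p>k_1>k_2>\dots>0$. At each of them $\psi=b_j\varphi$ with $b_j\ne0$. Let $N\le\infty$ be their number, and put $k_j=0$ for $j>N$. For $y>0$, the numbers $\Upsilon_m(iy)$ are all positive if and only if $y\ge k_1$. The same is true of $\chi_m(iy)$.
\end{theorem}

\begin{proof}
At $z=ip$ we have $\omega=0$, so \eqref{eq:rec} gives $\Upsilon_m=D^+_m=e^{-E[u^+]}$, and hence $D=e^{-E[u]}$. By Lemma \ref{lem:h} and the symmetry $D(-\bar z)=\overline{D(z)}$, all zeroes lie in $i(0,p)$. At a zero $ik$ the solutions $\psi$ and $\varphi$ are proportional. Choose $m$ with $\chi_m\Upsilon_m\neq0$ there. Then $h_m$ vanishes at $ik$ to the same order as $D$, and has positive imaginary part in a half-disc centred at $ik$. The zero is therefore simple.

For $y\ge p$ the real number $\Upsilon_m(iy)$ is positive, by continuity and Lemma \ref{lem:h}. Let $0<y<p$ and $\eta=(p^2-y^2)^{1/2}$. The Jacobi matrix $\mathcal J$ with zero diagonal and off-diagonal entries $(V_mV_{m+1})^{-1/2}$ has essential spectrum $[-1/p,1/p]$. A square-summable solution of \eqref{eq:nu} is proportional to both $\nu$ and $\tilde\nu$, so the eigenvalues of $\mathcal J$ above $1/p$ are the numbers $(p^2-k_j^2)^{-1/2}$. Hence $y\ge k_1$ if and only if $1-\eta\mathcal J\ge0$, that is, if and only if the form
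\[
\mathfrak q(f)=\sum_mV_mf_m^2-2\eta\sum_mf_mf_{m+1}
\]
is nonnegative. If $\nu>0$ then, for $f$ of finite support,
\[
\mathfrak q(f)=\eta\sum_m\nu_m\nu_{m+1}\Bigl(\frac{f_{m+1}}{\nu_{m+1}}-\frac{f_m}{\nu_m}\Bigr)^2\ge0 .
\]
Conversely let $\mathfrak q\ge0$, and suppose that there is a largest $m$ with $\nu_m\le0$. Then $f=\nu\one_{(m,\infty)}$ has $\mathfrak q(f)=\eta\nu_m\nu_{m+1}\le0$. So $f$ minimises $\mathfrak q$ and solves \eqref{eq:nu}. This is impossible, since $f_{m-1}=f_m=0\neq f_{m+1}$.
\end{proof}

We call the $k_j$, $j\le N$, the eigenvalues of $u$.

\section{Trace Formula and Boundary Values of $D(z)$}\label{sec:D}

For $0<k<p$ and $t\in[0,\infty]$ put
\begin{align*}
\beta_k(z)&=\frac{z-ik}{z+ik}\,e^{2ik/z},& \varepsilon(k)&=\log\frac{p+k}{p-k}-\frac{2k}p,\\
\Gamma(z,t)&=\frac p{iz}\,\frac{t^2+p^2}{t^2-z^2},& \lambda(t)&=\frac{2t^2}{\pi p(t^2+p^2)} .
\end{align*}
Then $\beta_k(ip)=e^{-\varepsilon(k)}$ and $\Gamma(ip,t)=-1$. As $k\to0$ we have $\varepsilon(k)\sim2k^3/3p^3$ and
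\begin{equation}\label{eq:small}
\log\beta_k(z)=2i\bigl(k/z-\arctan(k/z)\bigr)=\varepsilon(k)\bigl(\Gamma(z,0)+O(k^2)\bigr),
\end{equation}
locally uniformly in $z\ne0$.

\begin{definition}
The class $\cD$ consists of the functions
\[
F(z)=\prod_j\beta_{k_j}(z)\,\exp\int_{[0,\infty]}\Gamma(z,t)\,d\mu(t),
\]
where $p>k_1\ge k_2\ge\dots\ge0$, $\mu$ is a positive measure, and
\[
M(F):=-\log F(ip)=\sum_j\varepsilon(k_j)+\mu[0,\infty]<\infty .
\]
Here $\beta_0=1$ and $\varepsilon(0)=0$.
\end{definition}

\begin{lemma}\label{lem:class}
{\rm(i)} A sequence in $\cD$ on which $M$ is bounded has a subsequence that converges locally uniformly in $\Im z>0$ to an element of $\cD$.

{\rm(ii)} Let $F\in\cD$. Then $\lambda(t)\log|F(t+iy)|\,dt\to d\mu$ vaguely on $(0,\infty)$ as $y\downarrow0$. The function $F$ has nontangential limits a.e., and $\lambda\log|F|$ is the density of the absolutely continuous part of $\mu$. On $R_I$ we have $|F|\ge1/C$, where $C$ depends only on $I$ and a bound for $M(F)$.

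{\rm(iii)} $z^3\log F(z)\to ip^3\mu\{0\}$ as $z\to0$ along $\arg z=\pi/4$, and $y\log|F(iy)|\to-p\mu\{\infty\}$ as $y\to\infty$.
\end{lemma}

\begin{proof}
(i) Pass to a subsequence along which $k_j^{(n)}\to k_j$ for every $j$, $\mu_n\to\mu$ weakly on $[0,\infty]$, and $\sum_j\varepsilon(k_j^{(n)})\to\sum_j\varepsilon(k_j)+c$, where $c\ge0$. Since $\varepsilon(k_j^{(n)})\le C/j$, \eqref{eq:small} applies uniformly to the tails of the products. The limit therefore lies in $\cD$, with measure $\mu+c\delta_0$.

(ii) Near $I$ the functions $\log\beta_k/\varepsilon(k)$ are analytic, uniformly bounded, and imaginary on the real axis. So is $\Gamma(\cdot,t)$ for $t$ away from $I$, and so is $\Gamma(z,t)-[\pi i\lambda(t)(t-z)]^{-1}$ for $t$ near $I$. Up to such terms, $\log F$ is thus the Cauchy integral of a positive measure that equals $\mu/\lambda$ near $I$. The claims follow from the standard properties of Poisson integrals and their conjugates \cite[Chapters I and III]{ga}.

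(iii) On the ray, $|\log\beta_k|\le2k^3/3|z|^3$ and $|\log\beta_k|\le2k/|z|$. Both limits now follow by dominated convergence.
\end{proof}

\begin{theorem}\label{thm:trace}
For $u\in X$ we have $D\in\cD$, and its measure is $d\mu=\lambda(t)\log|D(t)|\,dt$. In particular $|D(t)|\ge1$ a.e., and
\begin{equation}\label{eq:trace}
E[u]=\sum_j\varepsilon(k_j)+\int_0^\infty\lambda(t)\log|D(t)|\,dt .
\end{equation}
\end{theorem}

\begin{proof}
Let $u$ have finite support. Then $a$ is rational, and its only possible pole in $\Im z\ge0$ is at $0$. Also $|a(t)|=|a(-t)|\ge1$ for real $t$ \cite[Section 3]{bj}, and $a=1-\sum_j\theta_j+O(z^{-2})$ at infinity. The Poisson-Jensen formula gives
\[
a(z)=\prod_j\frac{z-ik_j}{z+ik_j}\,\exp\Bigl(\frac2{\pi i}\int_0^\infty\frac{z\log|a(t)|}{t^2-z^2}\,dt\Bigr).
\]
Comparing the terms of order $1/z$ gives $\frac12\sum_ju_j=-2\sum_jk_j+\frac2\pi\int_0^\infty\log|a|\,dt$. Multiplying $a$ by $e^{\sum\theta_j}$ then proves the theorem in this case.

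For general $u\in X$, truncation and Lemma \ref{lem:class}(i) show that $D\in\cD$. It remains to prove that its measure has no singular part. For $y>p$, \eqref{eq:HS} reads $\|K(iy)\|_2^2=\|u\|_2^2/4py$, so $\log D(iy)=-\frac12\operatorname{tr}K^2+O(y^{-3/2})$. Now $y\operatorname{tr}K^2\to0$ when $u$ has finite support, and by the same norm formula this extends to all $u\in\ell^2$. Hence $\mu\{\infty\}=0$.

Let $\mu^s[u]$ be the singular part of $\mu$ on $[0,\infty)$. In $Q$,
\[
H:=\frac D{D^+_mD^-_m}=\frac{h_m[u]\,h_m[0]}{h_m[u^+]\,h_m[u^-]},
\]
so $H$ has a logarithm with $|\Im\log H|<2\pi$. Transplanted to the unit disc, $\log H$ belongs to the Hardy space $H^2$. By the maximal theorem, $\log|H(t+iy)|$ therefore converges in $L^2_{\rm loc}(0,\infty)$ as $y\downarrow0$. Moreover $|(\log H)'|\le C/|z|$ on $\arg z=\pi/4$, so $z^3\log H\to0$ as $z\to0$ along this ray. Lemma \ref{lem:class}(ii) and (iii) now give
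\[
\mu^s[u]=\mu^s[u^+]+\mu^s[u^-].
\]
Apply this at $m=L$ and at $m=-L$. The middle piece has finite support, and so contributes nothing. The total mass of $\mu^s[u]$ is therefore at most $\sum_{|m|\ge L}\cE(u_m)$, which tends to zero.
\end{proof}

By \eqref{eq:site} and reflection, $\Upsilon_m$ and $\chi_m$ also have boundary values for a.e.\ $t>0$. Hence $\psi$ and $\varphi$ solve \eqref{eq:g} at $z=t$.

\begin{proposition}\label{prop:jump}
For a.e.\ $t>0$ we have $W(\bar\psi,\psi)=W(\varphi,\bar\varphi)=2it$, and there is a number $b(t)$ such that
\begin{equation}\label{eq:ab}
\psi=D\bar\varphi+b\varphi,\qquad \varphi=D\bar\psi-\bar b\psi,\qquad |D|^2=1+|b|^2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:rec}, $(p+it)e^{\theta_{m+1}}\Upsilon_{m+1}=(p+it)D^+_m+(p-it)B_m$. This gives $W(\bar\psi,\psi)=2it\gamma$ with $\gamma=|D^+_m|^2-|B_m|^2$. The number $\gamma$ is independent of $m$, and is nonnegative by \eqref{eq:green}. By \eqref{eq:trace} applied to $u^+$, there is a sequence $m\to+\infty$ along which $|D^+_m|\to1$ a.e. Fix a typical $t$. Along this sequence $B_m$ is bounded, so \eqref{eq:rec} gives $|D^+_{m-1}|\to1$ and
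\[
Y_{m-1}=\omega^2Y_m+o(1),\qquad\text{where }Y_m=\overline{D^+_m}B_m .
\]
For every $m$ and every rational $\tau>-2p$, \eqref{eq:site} and Theorem \ref{thm:trace} give
\[
|D^+_m|^2-\frac\tau t\,\Im Y_m+\frac{\tau^2}{4t^2}|\Upsilon_m|^2\ge1 .
\]
Taking $\tau$ small and of either sign, we find that $\Im Y_m\to0$ and $\Im Y_{m-1}\to0$ along the sequence. Since $\omega^2$ is not real, $Y_m\to0$. Thus $B_m\to0$ and $\gamma=1$. Reflection gives $W(\varphi,\bar\varphi)=2it$. Expanding $\psi$ in the basis $\bar\varphi,\varphi$ and taking Wronskians now yields \eqref{eq:ab}.
\end{proof}

The next estimate is uniform over all potentials of bounded energy, and hence will be uniform in $n$.

\begin{proposition}\label{prop:hardy}
Let $E[u]\le E_0$, let $f=\chi_m/D$ or $f=\Upsilon_m/D$, and let $I\subset(0,\infty)$ be a compact interval. Then
\[
\int_I|f(t+iy)|^2\,dt\le C(I,E_0)\qquad(0<y\le1).
\]
\end{proposition}

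\begin{proof}
By Proposition \ref{prop:jost} we may assume that $u$ has finite support. Then $f$ is analytic near $(0,\infty)$. Choose $I'=[t_1,t_2]\subset(0,\infty)$ with $I$ in its interior. For real $t>0$, Proposition \ref{prop:jump} gives $\Im h_m=t\eta^{-1}(|\Upsilon_m|^{-2}+|\chi_m|^{-2})$, and so
\[
-\Im\frac1{h_m}=\frac\eta{4t}\,\frac{|\chi_m|^2+|\Upsilon_m|^2}{|D|^2}.
\]
The left side is a positive harmonic function in $Q$, bounded at $1+i$ in terms of $E_0$. Its Herglotz representation in the variable $z^2$ therefore gives $\int_{I'}|f(t)|^2dt\le C$. Next,
\[
\frac{\chi_m}D=\frac{h_m[u^+]}{h_m[u]\,D^+_m},\qquad \frac{\Upsilon_m}D=\frac{h_m[u^-]}{h_m[u]\,D^-_m},
\]
so $|f|\le C(\Im z)^{-2}$ on $R_{I'}$ by Lemmas \ref{lem:h} and \ref{lem:class}(ii). Hence $G=(z-t_1)^2(z-t_2)^2f$ is bounded by $C$ on the top and the vertical sides of $R_{I'}$. By the maximum principle, $|G|^2$ is at most $C^2$ plus the Poisson integral of $\one_{I'}|G|^2$ throughout $R_{I'}$. Integrating along horizontal lines completes the proof.
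\end{proof}

\section{Evolution in the $n$-direction}\label{sec:n}

For a solution of \eqref{eq:kdv} we make the choice
\[
\sigma_{m,n}=x_{m,n}+x_{m+1,n}-2pm-2qn,
\]
so that $\sigma_m-\sigma_{m-1}=u_m$ and $\hat\sigma_m-\sigma_m=s_m-w_m-2q$. We write $\Upsilon_{m,n}$, $\chi_{m,n}$ and $D^\pm_{m,n}$ for the functions belonging to row $n$.

\begin{theorem}\label{thm:exist}
Let the initial row satisfy \eqref{eq:IC}. It extends to a regular solution of \eqref{eq:kdv} if and only if $k_1<q$, and the extension is unique. In that case every row has its potential in $X$, and $E$ and $D$ are independent of $n$. Moreover
\begin{equation}\label{eq:joint}
\begin{aligned}
\psi_{m,n}&=(p+iz)^m(q+iz)^ne^{\sigma_{m,n}/2iz}\,\Upsilon_{m,n},\\
\varphi_{m,n}&=(p-iz)^m(q-iz)^ne^{-\sigma_{m,n}/2iz}\,\chi_{m,n}
\end{aligned}
\end{equation}
solve both \eqref{eq:g} and \eqref{eq:gn}.
\end{theorem}

\begin{proof}
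Suppose that a row with potential $u\in X$ is given. The next row $\hat x_m=x_{m+1}-w_m$ satisfies \eqref{eq:kdv} exactly when $V_m=w_m+(p^2-q^2)/w_{m-1}$. This means that $w_m=g_{m+1}/g_m$ for a nowhere vanishing solution $g$ of \eqref{eq:g} at $z=iq$. If $w_m\to p-q$ as $m\to+\infty$ then, for every $\delta>0$,
\[
(p^2-q^2)^mW(g,\psi)=O\bigl((|p-q|+\delta)^{2m}\bigr).
\]
Since $|p-q|^2<|p^2-q^2|$, $g$ is a multiple of $\psi$. This proves uniqueness, and gives
\begin{equation}\label{eq:s}
s_m=(p+q)\,e^{u_{m+1}/2q}\,\frac{\Upsilon_m(iq)}{\Upsilon_{m+1}(iq)} .
\end{equation}
Here $s_m$ and $\Upsilon_m(iq)$ are positive for large $m$. By \eqref{eq:sw}, the new row exists and has $\hat V>0$ exactly when all $\Upsilon_m(iq)$ are positive, that is, when $k_1\le q$. If $k_1=q$ then $\psi=b_1\varphi$, so $w_m\to p+q$ as $m\to-\infty$ and the boundary condition fails. If $k_1<q$ then $\Upsilon_m(iq)\to D(iq)\ne0$ as $m\to-\infty$, so $s_m\to p+q$ at both ends, as required. Summing \eqref{eq:cons} then gives $E[\hat u]=E[u]$, and hence $\hat u\in X$.

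The sequence $\psi_{m+1}-w_m\psi_m$ solves \eqref{eq:g} with potential $\hat u$. It is asymptotic to $(q+iz)(p+iz)^me^{\hat\sigma_m/2iz}$ as $m\to+\infty$, because $\hat\sigma_m-\sigma_m\to0$. By the Wronskian argument above, it is $q+iz$ times the solution \eqref{eq:jost} for the new row. The same argument applies to $\varphi$ at $-\infty$, with the factor $q-iz$. Since \eqref{eq:gn} multiplies Wronskians by $q^2+z^2$, we get $D[\hat u]=D[u]$. In particular $k_1$ is unchanged, and the step can be repeated.

The map $x_{m,n}\mapsto-x_{-m,-n}$ preserves \eqref{eq:kdv} and regularity, and sends $u_{m,n}$ to $u_{-m,-n}$. It therefore deals with negative $n$.
\end{proof}

\begin{remark}
The condition $k_1<q$ appears in \cite{bj} as an assumption on reflectionless potentials. It cannot be omitted for rapidly decaying data either. For $u=-2k\delta_0$ with $0<k<p$ we have $a=(z-ik)/z$, so $k_1=k$. If $k=q$, the proof shows that there is no next row with $w_m\to p-q$ at both ends, even if positivity is dropped.
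\end{remark}

From now on $x$ is the regular solution of Theorem \ref{thm:exist}, and $b$, $b_j$ are the scattering data of the row $n=0$. Equation \eqref{eq:gn} is linear with real coefficients, so \eqref{eq:ab} and the relations $\psi=b_j\varphi$ hold for the functions \eqref{eq:joint} on every row. Put
\[
\Omega_{m,n}(z)=\Bigl(\frac{p-iz}{p+iz}\Bigr)^m\Bigl(\frac{q-iz}{q+iz}\Bigr)^ne^{-\sigma_{m,n}/iz}.
\]
Then at every lattice point
\begin{gather}
\Upsilon=D\bar\chi+b\,\Omega\chi,\qquad \chi=D\overline\Upsilon-\bar b\,\Omega^{-1}\Upsilon\qquad\text{for a.e. }t>0,\label{eq:jumpn}\\
\Upsilon(ik_j)=b_j\,\Omega(ik_j)\,\chi(ik_j).\label{eq:boundn}
\end{gather}
The factor $\Omega$ involves the solution through $\sigma$. This contribution is of lower order.

\begin{lemma}\label{lem:sigma}
For $n\ge0$ we have $|\sigma_{m,n}|\le C(1+|m|+n)^{1/2}$.
\end{lemma}

\begin{proof}
Put $E^+_{m,n}=\sum_{j>m}\cE(u_{j,n})$. By \eqref{eq:s} and Proposition \ref{prop:jost}, $s_{m,n}$ is close to $p+q$ when $E^+_{m,n}$ is small. Since $\Phi''(p+q)>0$, there are $\delta,c>0$ such that $E^+_{m,n}\le\delta$ implies
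\[
E^+_{m,n}-E^+_{m,n+1}=\Phi(s_{m,n})\ge c\,(\sigma_{m,n+1}-\sigma_{m,n})^2 .
\]
Choose $m_0$ with $E^+_{m_0,0}\le\delta$. By induction $E^+_{m_0,n}\le\delta$ for all $n\ge0$, and so $\sum_{n\ge0}(\sigma_{m_0,n+1}-\sigma_{m_0,n})^2\le\delta/c$. Now apply the Cauchy-Schwarz inequality along the column $m=m_0$ and then along row $n$.
\end{proof}

\section{Inverse Scattering}\label{sec:inverse}

We now recover $x_{m,n}$ without computing any intermediate row. As in \cite{ko,ry}, the data are the Weyl functions of the initial row, here $\psi_{1,0}/\psi_{0,0}$ and $\varphi_{1,0}/\varphi_{0,0}$. On the lattice only finitely many of their Taylor coefficients at $ip$ and $iq$ are needed. The construction is a form of rational interpolation, whose connection with \eqref{eq:kdv} is familiar from convergence acceleration \cite{pgr}.

For a polynomial $\Pi(\zeta)=P(-\zeta^2)+\zeta S(-\zeta^2)$ and a solution $g$ of the Lax pair, define
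\[
\Pi[g]=P(z^2)\,g_{0,0}+S(z^2)\bigl(g_{1,0}-(x_{1,0}-x_{0,0})g_{0,0}\bigr).
\]

\begin{theorem}\label{thm:inverse}
Let $L=|m|+|n|\ge1$. There is exactly one monic polynomial $\Pi$ of degree $L$ such that
\begin{enumerate}
\item[-] $\Pi[g]=O\bigl((z-ip)^{|m|}\bigr)$ at $ip$, where $g=\psi$ if $m\ge0$ and $g=\varphi$ if $m<0$;
\item[-] $\Pi[g]=O\bigl((z-iq)^{|n|}\bigr)$ at $iq$, where $g=\psi$ if $n\ge0$ and $g=\varphi$ if $n<0$.
\end{enumerate}
Its coefficient of $\zeta^{L-1}$ is $x_{m,n}-x_{0,0}$.
\end{theorem}

\begin{proof}
Put $f_{m,n}=x_{m+1,n}g_{m,n}-g_{m+1,n}$. Consider a step from a vertex $A$ to a neighbour $A'$, and let $p'$ be $p$ for a step in $m$ and $q$ for a step in $n$. If the step is forward, \eqref{eq:g} and \eqref{eq:gn} give
\[
g_{A'}=x_{A'}g_A-f_A,\qquad f_{A'}=x_Ag_{A'}+(p'^2+z^2)g_A .
\]
If it is backward, the same formulae hold once $g_{A'}$ and $f_{A'}$ are multiplied by $-(p'^2+z^2)$.

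Take a shortest path $A_0,\dots,A_L$ from $(0,0)$ to $(m,n)$, with step parameters $p_1,\dots,p_L$, and write $x^{(l)}=x_{A_l}$. Let $G_l$ be $g_{A_l}$ multiplied by the factors $-(p_j^2+z^2)$ of the backward steps made so far. Eliminating $f$ shows that $G_l=\Pi_l[g]$, where
\begin{gather*}
\Pi_0=1,\qquad \Pi_1=\zeta+x^{(1)}-x^{(0)},\\
\Pi_{l+1}=(x^{(l+1)}-x^{(l-1)})\Pi_l+(\zeta^2-p_l^2)\Pi_{l-1}.
\end{gather*}
By induction $\Pi_l=\zeta^l+(x^{(l)}-x^{(0)})\zeta^{l-1}+\cdots$.

The functions $\Upsilon$ and $\chi$ do not vanish at $ip$ or $iq$, by Theorem \ref{thm:zeros}. Let $A_l=(m',n')$ and choose $g$ as in the statement. Then \eqref{eq:joint} shows that $\Pi_l[g]$ vanishes to order exactly $|m'|$ at $ip$, and to order exactly $|n'|$ at $iq$. Thus $\Pi_L$ satisfies the $L$ linear conditions. If these are listed in the order in which the path imposes them, their matrix in the basis $\Pi_0,\dots,\Pi_{L-1}$ is triangular with nonzero diagonal. This proves uniqueness.
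\end{proof}

\section{One-Soliton Potentials}\label{sec:1sol}

For $0<k<p$ define
\[
U_k(y)=-\frac{2p\sinh^2\kappa}{\cosh^2\kappa y+\sinh^2\kappa},\qquad \tanh\kappa=\frac kp .
\]
Its translates are the one-soliton potentials of \cite{bj}, and $\sup|U_k|=2k^2/p$.

\begin{proposition}\label{prop:sol}
Every translate $U_k(\cdot-\xi)$, $\xi\in\R$, has energy $\varepsilon(k)$. If $u\in X$ has the eigenvalue $k$ and $E[u]\le\varepsilon(k)$, then $u$ is such a translate.
\end{proposition}

\begin{proof}
We use \eqref{eq:sw} and \eqref{eq:cons} with $q$ replaced by $k$, for which $\Phi(p-k)=\varepsilon(k)$. Let $u$ be as stated. By \eqref{eq:trace}, $k$ is its only eigenvalue, so $\psi_m(ik)>0$ for all $m$. Put $w_m=\psi_{m+1}/\psi_m$ and $s_m=(p^2-k^2)/w_m$, and define $\hat V>0$ by \eqref{eq:sw}. Since $\psi=b_1\varphi$, we have $s_m\to p\pm k$ as $m\to\pm\infty$. Summing \eqref{eq:cons} gives
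\begin{equation}\label{eq:remove}
E[\hat u]=E[u]-\varepsilon(k).
\end{equation}
Hence $\hat u=0$, that is, $s_m+(p^2-k^2)/s_{m-1}=2p$. It follows that $s_m=T_{m+1}/T_m$, where $T_m$ is a positive linear combination of $(p+k)^m$ and $(p-k)^m$. We may take $T_m=(p^2-k^2)^{m/2}\cosh\kappa(m-\xi)$. Then
\[
V_m=2p\,\frac{s_{m-1}}{s_m}=2p+U_k(m-\xi).
\]
Conversely, for any $\xi$ these formulae satisfy \eqref{eq:sw} with $\hat u=0$, and \eqref{eq:remove} gives the energy.
\end{proof}

\section{Behaviour for Large $n$}\label{sec:large}

Define the soliton velocities and the group velocity by
\[
v_j=-\frac{\operatorname{artanh}(k_j/q)}{\operatorname{artanh}(k_j/p)},\qquad v(t)=-\frac{q(p^2+t^2)}{p(q^2+t^2)} .
\]
The function $v(t)$ is strictly monotone on $(0,\infty)$. The $v_j$ are distinct, because the ratio $q(p^2-k^2)/(p(q^2-k^2))$ of the derivatives of the two inverse hyperbolic tangents is strictly monotone in $k$, and both functions vanish at $k=0$. Define a measure on $\R$ by
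\[
\Lambda(A)=\sum_{v_j\in A}\varepsilon(k_j)+\int_{\{t>0:\,v(t)\in A\}}\lambda(t)\log|D(t)|\,dt .
\]
Its only atoms are the $v_j$, and by \eqref{eq:trace} its total mass is $E$. By the symmetry $u_{m,n}\mapsto u_{-m,-n}$, it suffices to give the proofs below for $n\to+\infty$.

\begin{lemma}\label{lem:weak}
Let $I$ be a bounded open interval. Let $f_n$ and $f$ be analytic in $I+i(0,y_0)$, with boundary values a.e.\ on $I$. Suppose that $f_n\to f$ locally uniformly, and that $\int_I|f_n(t+iy)|^2dt\le C$ for all $n$ and $y$. Then the boundary values of $f_n$ converge weakly in $L^2(I)$ to those of $f$.
\end{lemma}

\begin{proof}
By Fatou's lemma, $f$ and all the boundary values obey the same bound. The bound also implies that each function converges in $L^1(I)$ to its boundary values. For $\phi\in C_c^\infty(I+i(-y_0,y_0))$, Stokes' theorem therefore gives
\[
\int_If_n\phi\,dt=2i\iint_{y>0}f_n\,\bar\partial\phi\,dt\,dy,
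\]
and likewise for $f$. The right side converges, since $f_n\to f$ pointwise and $f_n$ is bounded in $L^2$ of the rectangle.
\end{proof}

\begin{theorem}\label{thm:energy}
Let $x$ be a regular solution satisfying \eqref{eq:IC}. For every bounded continuous function $\phi$ on $\R$,
\[
\lim_{n\to\pm\infty}\sum_m\phi(m/n)\,\cE(u_{m,n})=\int\phi\,d\Lambda .
\]
\end{theorem}

\begin{proof}
Fix a real number $c$ that is not one of the $v_j$. The interval $|m-cn|\le n^{1/2}$ contains of the order of $n^{1/4}$ disjoint blocks of length $\lfloor n^{1/4}\rfloor$. Let $m=m(n)$ be a central site of a block of least energy. Then $m/n\to c$, and $u_{m+l,n}\to0$ for each fixed $l$. Let $E_n^\pm=M(D^\pm_{m,n})$ be the energies of the two fragments at this site. We claim that
\begin{equation}\label{eq:claim}
\liminf E_n^+\ge\Lambda(c,\infty),\qquad \liminf E_n^-\ge\Lambda(-\infty,c).
\end{equation}
Since $E_n^++E_n^-=E=\Lambda(c,\infty)+\Lambda(-\infty,c)$, the claim implies that both sequences converge to these values. As the admissible $c$ are dense, the theorem then follows by monotonicity of distribution functions.

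To prove \eqref{eq:claim}, take any subsequence. By Lemma \ref{lem:class}(i) it has a further subsequence along which $D^\pm_{m,n}\to F^\pm\in\cD$. Then $E^\pm_n\to M(F^\pm)$, and Proposition \ref{prop:jost}(ii) gives
\begin{equation}\label{eq:limits}
\Upsilon_{m,n}\to F^+,\qquad \chi_{m,n}\to F^-,\qquad F^+F^-=D .
\end{equation}

Consider first the eigenvalues. By Lemma \ref{lem:sigma}, for all $m$ and all $n\ge0$,
\begin{equation}\label{eq:phase}
\log\Omega_{m,n}(ik_j)=(m-v_jn)\log\frac{p+k_j}{p-k_j}+O\bigl((1+|m|+n)^{1/2}\bigr).
\end{equation}
If $v_j>c$ then $\Omega(ik_j)\to0$ along our sequence, so \eqref{eq:boundn} gives $F^+(ik_j)=0$. Similarly $F^-(ik_j)=0$ if $v_j<c$.

Now consider the continuous spectrum. We have $|\Omega|=1$ on the positive real axis. With $z=t+iy$,
\[
\frac1n\,\frac{\partial}{\partial y}\log|\Omega|=\Re\Bigl(\frac{2p\,m/n}{p^2+z^2}+\frac{2q}{q^2+z^2}+\frac{\sigma_{m,n}}{nz^2}\Bigr)\longrightarrow\Re\,\frac{2p\,(c-v(z))}{p^2+z^2},
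\]
uniformly near any $t_0>0$. Suppose that $v(t_0)>c$. Then there are an interval $I$ about $t_0$ and $y_0,\delta>0$ such that $|\Omega|\le e^{-\delta ny}$ on $I+i(0,y_0)$ for large $n$. By Proposition \ref{prop:hardy} and Lemma \ref{lem:weak},
\[
\frac\Upsilon D\rightharpoonup\frac{F^+}D,\qquad \frac\chi D\rightharpoonup\frac{F^-}D,\qquad \Omega\,\frac\chi D\rightharpoonup0\qquad\text{in }L^2(I).
\]
Write the first equation of \eqref{eq:jumpn} as
\[
\frac\Upsilon D=\overline D\;\overline{\Bigl(\frac\chi D\Bigr)}+b\,\Omega\,\frac\chi D .
\]
The coefficients $\overline D$ and $b$ do not depend on $n$. We may therefore pass to the limit against bounded functions supported on a subset of $I$ where $|D|$ is bounded. This gives $F^+=D\overline{F^-}$ a.e.\ on $I$, and with \eqref{eq:limits} it follows that $|F^+|=|D|$ there. In the same way the second equation of \eqref{eq:jumpn} gives $|F^-|=|D|$ a.e.\ on $\{v(t)<c\}$.

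By the definition of $M$ and Lemma \ref{lem:class}(ii), we conclude that
\[
M(F^+)\ge\sum_{v_j>c}\varepsilon(k_j)+\int_{v(t)>c}\lambda\log|D|\,dt=\Lambda(c,\infty).
\]
Likewise $M(F^-)\ge\Lambda(-\infty,c)$. This proves \eqref{eq:claim}.
\end{proof}

We next show that each atom of $\Lambda$ is carried by a single soliton.

\begin{proposition}\label{prop:centre}
For each eigenvalue $k_j$ there are real numbers $\xi_j(n)=v_jn+O(|n|^{1/2})$ such that, for every $L$,
\[
\lim_{n\to\pm\infty}\ \sup_{|m-\xi_j(n)|\le L}\bigl|u_{m,n}-U_{k_j}(m-\xi_j(n))\bigr|=0 .
\]
\end{proposition}

\begin{proof}
Write $k=k_j$ and $\rho=(p+k)/(p-k)$. As a function of $m$, $\log\Omega_{m,n}(ik)$ has increments bounded uniformly in $n$, and by \eqref{eq:phase} it runs from $-\infty$ to $+\infty$. So there is an integer $m=m(n)$ with $|\log\Omega_{m,n}(ik)|\le C$, and \eqref{eq:phase} gives $m(n)=v_jn+O(n^{1/2})$.

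Let $u^*$ be a pointwise limit of $l\mapsto u_{m(n)+l,n}$ along some sequence $n\to\infty$. By Theorem \ref{thm:energy}, $u^*\in X$ and $E[u^*]\le\Lambda\{v_j\}=\varepsilon(k)$. We show that $k$ is an eigenvalue of $u^*$. Evaluate all functions on row $n$ at $z=ik$, and put $d_l=(\sigma_{m+l}-\sigma_m)/2k$. By \eqref{eq:jost} and \eqref{eq:boundn},
\[
\nu^{(n)}_l:=\rho^{-l/2}e^{-d_l}\,\Upsilon_{m+l}=b_j\Omega_m\,\rho^{l/2}e^{d_l}\,\chi_{m+l}
\]
solves \eqref{eq:nu} for the translated potential. The first expression for $l\ge0$ and the second for $l\le0$ give $|\nu^{(n)}_l|\le C\rho^{-|l|/2}e^{C|l|^{1/2}}$. A subsequence therefore converges to a square-summable solution for $u^*$.

Suppose that this solution is zero. Then $\Upsilon_m,\Upsilon_{m+1},\chi_m,\chi_{m+1}$ all tend to zero at $ik$, while their $z$-derivatives stay bounded by Proposition \ref{prop:jost}. Differentiating \eqref{eq:W} at $ik$ gives $D'(ik)=0$, which contradicts Theorem \ref{thm:zeros}. So $k$ is an eigenvalue of $u^*$, and $u^*=U_k(\cdot-\xi)$ for some $\xi$ by Proposition \ref{prop:sol}.

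The set of all such limits $u^*$ is compact in the topology of pointwise convergence, and does not contain $0$. The corresponding values of $\xi$ therefore form a bounded set. Fix a metric for this topology. Let $U_k(\cdot-\xi(n))$ be a limit that is nearest to $u_{m(n)+\cdot,n}$. By compactness the distance between them tends to zero, and we may take $\xi_j(n)=m(n)+\xi(n)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $x$ be a regular solution satisfying \eqref{eq:IC}, and let $\xi_j(n)$ be as in Proposition \ref{prop:centre}. There are integers $J(n)\le N$, tending to $N$ as $n\to\pm\infty$, such that
\[
r_{m,n}=u_{m,n}-\sum_{j=1}^{J(n)}U_{k_j}\bigl(m-\xi_j(n)\bigr)
\]
satisfies $\|r_{\cdot,n}\|_{\ell^\alpha}\to0$ for every $\alpha\in(2,\infty]$, and
\begin{equation}\label{eq:rad}
\lim_{n\to\pm\infty}\|r_{\cdot,n}\|_{\ell^2}^2=\frac{8p}\pi\int_0^\infty\frac{t^2\log(1+|b(t)|^2)}{p^2+t^2}\,dt .
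\end{equation}
In particular, the remainder tends to zero in $\ell^2$ if and only if the initial potential is reflectionless, that is, $b=0$ a.e.
\end{theorem}

\begin{proof}
Fix a finite $J\le N$, and let $r^J$ be the remainder with $J$ in place of $J(n)$. We first show that
\begin{equation}\label{eq:sup}
\limsup_{n\to\infty}\|r^J_{\cdot,n}\|_\infty\le2k_{J+1}^2/p .
\end{equation}
Take any sequence of points $(m,n)$ with $n\to\infty$. After passing to a subsequence, $m/n\to c\in[-\infty,\infty]$ and one of the following three cases occurs.
\begin{enumerate}
\item[-] The limit $c$ is none of the $v_j$. Then $u_{m,n}\to0$ by Theorem \ref{thm:energy}, since $\Lambda$ has no atom at $c$. Each soliton term also tends to zero.
\item[-] We have $c=v_j$ and $|m-\xi_j(n)|\to\infty$. By Propositions \ref{prop:sol} and \ref{prop:centre}, a sufficiently long fixed window about $\xi_j(n)$ eventually carries energy as close as we please to $\varepsilon(k_j)=\Lambda\{v_j\}$. Theorem \ref{thm:energy} then forces $u_{m,n}\to0$. Again each soliton term tends to zero.
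\item[-] We have $c=v_j$ and $m-\xi_j(n)$ is bounded. Then $u_{m,n}-U_{k_j}(m-\xi_j(n))\to0$, and the other soliton terms tend to zero. So $r^J_{m,n}\to0$ if $j\le J$, and $\limsup|r^J_{m,n}|\le2k_j^2/p$ if $j>J$.
\end{enumerate}
This proves \eqref{eq:sup}.

Next let $S_n$ be the union of the windows $|m-\xi_j(n)|\le L$ for $j\le J$. On $S_n$ we have $r^J\to0$. Write $o_L(1)$ for quantities whose upper limit in modulus as $n\to\infty$ tends to zero as $L\to\infty$. Outside $S_n$ the $\ell^2$ norm of $r^J-u$ is $o_L(1)$, and $|u|\le2k_{J+1}^2/p+o_L(1)$. Moreover, by \eqref{eq:trace},
\[
\sum_{m\notin S_n}\cE(u_{m,n})=E_{\rm rad}+\sum_{j>J}\varepsilon(k_j)+o_L(1),\qquad E_{\rm rad}=\int_0^\infty\lambda\log|D|\,dt .
\]
On the range of values taken by $u$ we have $|u^2-8p^2\cE(u)|\le C|u|\cE(u)$. Letting $n\to\infty$ and then $L\to\infty$, we obtain
\begin{equation}\label{eq:l2}
\limsup_{n\to\infty}\Bigl|\,\|r^J_{\cdot,n}\|_2^2-8p^2E_{\rm rad}\Bigr|\le Ck_{J+1}^2+8p^2\sum_{j>J}\varepsilon(k_j).
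\end{equation}

If $N$ is finite, take $J(n)=N$, for which the right sides of \eqref{eq:sup} and \eqref{eq:l2} vanish. If $N=\infty$ they tend to zero as $J\to\infty$, and we let $J(n)$ increase sufficiently slowly. In both cases $\|r_{\cdot,n}\|_\infty\to0$ and $\|r_{\cdot,n}\|_2^2\to8p^2E_{\rm rad}$. The latter is \eqref{eq:rad}, since $|D|^2=1+|b|^2$. The statement for $2<\alpha<\infty$ follows by interpolation.
\end{proof}

\section{Conclusion}

We have extended the solution of the initial value problem for the LKdV from potentials with a finite first moment to all potentials of finite energy. A regular solution exists precisely when $k_1<q$, and each of its values is given by a finite linear system. Every such solution resolves into solitons and a uniformly vanishing remainder. The range $\alpha>2$ in Theorem \ref{thm:main} is sharp whenever $b\neq0$, and reflectionless potentials are characterised as those that leave no radiation.

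The method gives no rate of decay and no pointwise profile for the radiation, and it locates the solitons only to within $O(|n|^{1/2})$. Constant phase shifts should not be expected in this class, since a Coulomb tail already displaces a soliton of the continuous equation logarithmically \cite{ry}. We have also retained the positivity condition of \cite{bj}. Solutions for which $2p+u$ changes sign, including those that may arise when $q<k_1$, are not covered.

\end{document}
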